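\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=1.8cm,bottom=2.2cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\renewcommand{\phi}{\varphi}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bfseries Universal Blow-Up Rates and Blow-Up Profiles for Semilinear Heat Equations Driven by the Logarithmic Laplacian\par}
\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe the singularities of nonnegative mild solutions of
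\[
\partial_tu+(-\Delta)^{\ln}u=f(u)\qquad\text{in }(0,T)\times\R^N .
\]
Type~II blow-up never occurs. This holds in every dimension, for every convex $f$ satisfying the Osgood condition at infinity, and for all bounded data with algebraic decay. If the solution blows up before the linear terminal time, then $\int_{\|u(t)\|_\infty}^\infty d\sigma/f(\sigma)\sim T-t$. Consequently the lifespan depends continuously on the amplitude of the datum, and the solution at the critical amplitude attains the full linear lifespan.

For $f(u)=u^p$ we go further. Below the dividing power, the threshold solution blows up at the exact ODE rate, while all smaller solutions are asymptotic to the linear flow. For data in $W^{2,\infty}$, the profile at each point of maximal growth is given by a quadratic form, with no logarithmic correction. For radially nonincreasing data we find the profile and the blow-up set. If the datum has a cusp, the exponent of the profile depends on the blow-up time.
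\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This paper concerns the formation of singularities in the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+(-\Delta)^{\ln}u=f(u)&\text{in }(0,T)\times\R^N,\\
u(0,\cdot)=\mu u_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge1$, $\mu>0$, and $(-\Delta)^{\ln}$ is the logarithmic Laplacian of Chen and Weth \cite{CW}, with symbol $\log|\xi|^2$. Its heat flow consists of Riesz potentials \cite{CV}:
\[
S(t)\phi=P_t*\phi,\qquad P_t(x)=\mathcal P_0(t)|x|^{2t-N},\qquad
\mathcal P_0(t)=\frac{\Gamma(N/2-t)}{\pi^{N/2}4^{t}\,\Gamma(t)},\qquad 0<t<\frac N2 .
\]
We assume throughout that
\begin{align*}
(\mathcal U_\alpha)\quad&u_0\text{ is measurable},\quad u_0\not\equiv0,\quad 0\le u_0\le C(1+|x|)^{-\alpha}\ \text{ for some }\alpha>0,\\
(\mathcal C)\quad&f:[0,\infty)\to[0,\infty)\text{ is convex},\quad f(0)=0,\quad \Phi(s):=\int_s^\infty\frac{d\sigma}{f(\sigma)}<\infty\ \text{ for large }s.
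\end{align*}
Put $H(t)=S(t)u_0$. The \emph{linear lifespan} $T_0$ is the supremum of the times $t\le N/2$ such that $H$ is bounded on $(0,t)\times\R^N$. A mild solution is a nonnegative solution of
\begin{equation}\label{eq:mild}
u(t)=\mu H(t)+\int_0^tS(t-s)f(u(s))\,ds
\end{equation}
such that $u/H$ is bounded on $(0,t)\times\R^N$ for each $t$ in its interval of existence. Chen, Chen, Hauer and Wang \cite{CCHW} proved that there is a unique maximal mild solution $u=u_\mu$, with lifespan $T=T_\mu\in(0,T_0]$. They also gave sharp conditions for \emph{premature blow-up}, that is, for $T<T_0$. We write
\[
M(t)=\|u(t)\|_{L^\infty(\R^N)},\qquad \tau=T-t,
\]
and, when $f(u)=u^p$ with $p>1$,
\[
\beta=\frac1{p-1},\qquad\kappa=\beta^\beta .
\]
In that case $\kappa\tau^{-\beta}$ solves the associated ODE. Blow-up is of type~I if $\tau^\beta M(t)$ is bounded, and of type~II otherwise.

The general upper estimate in \cite[Theorem 1.5]{CCHW} controls the infimum of $u(t)$ over a fixed ball. This quantity can stay bounded at blow-up, as Theorem~\ref{thm:radial} will show. The blow-up type was therefore undecided, and the study of profiles was left open in \cite{CCHW}. Since the Sobolev exponent $(N+2s)/(N-2s)$ of $(-\Delta)^s$ tends to $1$ as $s\downarrow0$, every power is formally supercritical for \eqref{eq:main}, and one might expect type~II solutions. Our main result shows that there are none.

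\begin{theorem}[Universal blow-up rate]\label{thm:rate}
Assume $(\mathcal U_\alpha)$ and $(\mathcal C)$, and let $\mu>0$.
\begin{enumerate}
\item[\textup{(i)}] Whether $T<T_0$ or $T=T_0$,
\[
\liminf_{t\uparrow T}\frac{\Phi(M(t))}{T-t}\ge1 .
\]
If $M$ is unbounded, then it is increasing near $T$.
\item[\textup{(ii)}] If $T<T_0$, then
\[
\lim_{t\uparrow T}\frac{\Phi(M(t))}{T-t}=1,
\]
and, as $t\uparrow T$,
\begin{equation}\label{eq:odelike}
\|\partial_tu(t)-f(u(t))\|_{L^\infty}\le CM(t)\log f(M(t))=o\bigl(f(M(t))\bigr).
\end{equation}
\end{enumerate}
In particular, for $f(u)=u^p$, every $p>1$ and every $N\ge1$, we have $\limsup_{t\uparrow T}\tau^\beta M(t)\le\kappa$, and $\tau^\beta M(t)\to\kappa$ if $T<T_0$.
\end{theorem}

No upper bound on the growth of $f$ is needed, and $u_0$ need not be continuous, symmetric or monotone. For instance, $f(u)=u\log^q(e+u)$ with $q>1$ and iterated exponentials are covered.

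The proof uses neither an energy nor a Liouville theorem. A H\"older seminorm of $u$ grows essentially like $e^{A(t)}$ at most, where $A(t)=\int_0^tf'(M)$. An operator of logarithmic order sees only the logarithm of this seminorm. This leads, up to a harmless term, to the closed inequality
\[
M'\ge f(M)-CM\Bigl(1+\int_0^tf'(M)\,ds\Bigr).
\]
Convexity shows that $M$ cannot become unbounded while the last term is comparable to $f(M)$. Once that term is small relative to $f(M)$, it stays small. The second fact is stable under perturbation, which gives the following consequence.

\begin{corollary}\label{cor:cont}
Under $(\mathcal U_\alpha)$ and $(\mathcal C)$, the map $\mu\mapsto T_\mu$ is continuous on $(0,\infty)$ and takes every value in $(0,T_0)$. In particular, if $\mu^*=\sup\{\mu:T_\mu=T_0\}$ is positive, then $T_{\mu^*}=T_0$.
\end{corollary}

For convex $f$, this removes the a priori bound assumed in \cite[Corollary 1.1]{CCHW}.

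\smallskip
From now on let $f(u)=u^p$. We first consider solutions that survive until $T_0$, in the three decay regimes of \cite{CCHW}. As $|x|\to\infty$, suppose that
\begin{equation}\label{eq:regimes}
u_0\asymp|x|^{-\alpha}\ \ (0<\alpha<N),\qquad\text{or}\qquad u_0\asymp|x|^{-N},\qquad\text{or}\qquad u_0=O(|x|^{-\alpha})\ \ (\alpha>N).
\end{equation}
Set $k=2$ in the middle case and $k=1$ otherwise, so that $\|H(t)\|_{L^\infty}\asymp(T_0-t)^{-k}$ near $T_0$. By \cite[Theorems 1.3 and 1.4]{CCHW}, blow-up is always premature if $p>1+1/k$, while $0<\mu^*<\infty$ if $1<p\le1+1/k$.

\begin{theorem}[Behavior at the linear terminal time]\label{thm:terminal}
Assume $(\mathcal U_\alpha)$ and \eqref{eq:regimes}. Let $1<p\le1+1/k$ and $0<\mu\le\mu^*$. Then $T=T_0$, and the following hold as $t\uparrow T$.
\begin{enumerate}
\item[\textup{(i)}] If $p<1+1/k$ and $\mu<\mu^*$, then $\|u(t)-\mu H(t)\|_{L^\infty}=o(\tau^{-k})$.
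\item[\textup{(ii)}] If $p<1+1/k$ and $\mu=\mu^*$, then $\tau^\beta M(t)\to\kappa$.
\item[\textup{(iii)}] If $p=1+1/k$, then $c\le\tau^kM(t)\le\kappa\mu/\mu^*+o(1)$ for some $c>0$.
\end{enumerate}
\end{theorem}

In case (ii) we have $\beta>k$. Thus the threshold solution is singled out by its rate: it reaches the linear terminal time, but grows faster than the linear flow. The main point of the proof is that the nonintegrable tail of the kernel is negligible at the ODE scale.

\smallskip
We next describe the spatial structure of premature blow-up.

\begin{theorem}[Profiles without symmetry]\label{thm:general}
Assume $(\mathcal U_\alpha)$, $p>1$ and $T<T_0$. There is a nonempty compact set $\Sigma$ such that $\tau^\beta u(t,x)\to\kappa\mathbf 1_\Sigma(x)$ for every $x$. If moreover $u_0\in W^{2,\infty}(\R^N)$, then:
\begin{enumerate}
\item[\textup{(i)}] for each $a\in\Sigma$ there is a nonnegative quadratic form $Q_a$ such that
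\[
\tau^\beta u(t,a+\sqrt\tau\,y)\longrightarrow\kappa\bigl(1+Q_a(y)\bigr)^{-\beta}\qquad\text{locally uniformly in }y;
\]
\item[\textup{(ii)}] if $p\le\frac{N+4}{N+2}$, then $u(t,x)\to\infty$ for every $x\in\R^N$.
\end{enumerate}
\end{theorem}

For radial data we can also treat cusps and exclude degenerate profiles. Let $0<\nu\le2$. We say that $(\mathcal R_\nu)$ holds if $u_0=u_0(r)$ is radial, nonincreasing and locally Lipschitz in $r>0$, and if, as $r\downarrow0$,
\[
-u_0'(r)=(b_0+o(1))r^{\nu-1}\ \text{ with }b_0>0\quad(\nu<2),\qquad -u_0'(r)=O(r)\quad(\nu=2).
\]
Define
\[
h(r)=\begin{cases}r^{\nu+2T}&\text{if }\nu+2T<2,\\ r^2\log(1/r)&\text{if }\nu+2T=2,\\ r^2&\text{if }\nu+2T>2.\end{cases}
\]

\begin{theorem}[Radial profiles and blow-up sets]\label{thm:radial}
Assume $(\mathcal U_\alpha)$, $(\mathcal R_\nu)$, $p>1$ and $T<T_0$. There is $c_*>0$ such that
\begin{equation}\label{eq:profile}
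u(t,x)=(1+o(1))\,\kappa\bigl(T-t+c_*h(|x|)\bigr)^{-\beta}
\end{equation}
as $(t,x)\to(T,0)$ in the region $h(|x|)^{(p+1)/2}\le T-t$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] if $\int_{B_{1/2}}h(|x|)^{1-\beta}dx<\infty$, then \eqref{eq:profile} holds as $(t,x)\to(T,0)$ without restriction, and $u$ is bounded outside every neighborhood of $x=0$;
\item[\textup{(ii)}] otherwise $u(t,x)\to\infty$ for every $x\in\R^N$.
\end{enumerate}
If $h(r)=r^\gamma$, case \textup{(i)} occurs exactly when $p>1+\frac{\gamma}{N+\gamma}$.
\end{theorem}

The exponent $\nu+2T$ appears because the flow gains only $2T$ derivatives before blow-up. In both profile theorems we compute the shape of $u$ at a time when it is still almost flat on the scale under consideration. We then transport this shape by the ODE.

\begin{remark}
For the model datum $u_0=(1+|x|)^{-\alpha}$, the results give the following rates.
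\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
parameters&lifespan&growth\\
\hline
$p>1+1/k$, or $\mu>\mu^*$&$T<T_0$&$M\sim\kappa\tau^{-\beta}$\\
$p<1+1/k$, $\mu=\mu^*$&$T=T_0$&$M\sim\kappa\tau^{-\beta}$\\
$p<1+1/k$, $\mu<\mu^*$&$T=T_0$&$M\sim\mu\|H\|_{L^\infty}\asymp\tau^{-k}$\\
$p=1+1/k$, $\mu\le\mu^*$&$T=T_0$&$M\asymp\tau^{-k}$\\
\hline
\end{tabular}
\end{center}
Here $\nu=1$. If $T<\min\{T_0,1/2\}$ and $p\ge2$, for example, the singularity left at time $T$ behaves like $c|x|^{-(1+2T)/(p-1)}$. By Corollary~\ref{cor:cont}, its exponent runs through a whole interval as $\mu$ varies.

We do not identify the constant in the last row, nor the finer behavior at points where $Q_a$ is degenerate. We also do not know whether convexity is necessary in Theorem~\ref{thm:rate}.
\end{remark}

We end with related work. For $\partial_tu-\Delta u=u^p$, positive solutions blow up at the type~I rate in the Sobolev-subcritical range \cite{GK,Q}, where an analogue of \eqref{eq:odelike} is due to Merle and Zaag \cite{MZ}. Supercritical type~II solutions were first constructed by Herrero and Vel\'azquez \cite{HV2}. Quittner and Souplet \cite{QS} recently obtained, for every supercritical power, bounded data leading to arbitrarily fast and nonmonotone blow-up. The classical profiles were classified in \cite{HV1,V}, and the stable one carries a logarithmic correction. For general nonlinearities, see \cite{FII}, where type~I is a hypothesis. Rates for the fractional Laplacian are studied in \cite{FdP}.

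The closest precedent for Theorem~\ref{thm:rate} is the work of P\'erez-Llanos and Rossi \cite{PR}, who proved the ODE rate for power nonlinearities and integrable jump kernels. There the diffusion is a bounded operator. The kernel of $(-\Delta)^{\ln}$ is integrable neither at the origin nor at infinity. Our combination of a logarithmic interpolation inequality with Gronwall's lemma is in the spirit of Brezis and Gallouet \cite{BG}. We also use the operator $\log(I-\Delta)$, see \cite{F}, the classical passage from dimension $N$ to $N+2$ for radial derivatives, and a Jensen-type lower bound known for Schr\"odinger perturbations, see \cite{BHJ}.

Section~2 derives the basic differential inequality. Theorem~\ref{thm:rate} and Corollary~\ref{cor:cont} are proved in Section~3, Theorem~\ref{thm:terminal} in Section~4, and the two profile theorems in Section~5.

\section{Preliminaries and Basic Properties}

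We write $\|\cdot\|$ for the supremum norm in $x$, $f'$ for the right derivative of $f$, and $g(s)=f(s)/s$. Both $f'$ and $g$ are nondecreasing, and $g\le f'$. Set
\[
\overline M(t)=\sup_{0<s\le t}M(s),\qquad A(t)=\int_0^tf'(M(s))\,ds,\qquad \cL(t)=1+A(t)+\log(1+\overline M(t)).
\]
Constants may depend on $N,f,u_0,\mu$.

\subsection{Mild solutions and the tail of the kernel}

Assumption $(\mathcal C)$ implies that $f$ is nondecreasing and locally Lipschitz. Hence the following results of \cite{CCHW} apply.
\begin{enumerate}
\item[(P1)] The functions $u$ and $H$ are continuous for $0<t<T$. If $T<T_0$, then $M$ is unbounded. Moreover $T_\mu\to0$ as $\mu\to\infty$. (Lemma 2.1, Theorems 1.2 and 1.5.)
\item[(P2)] Let $T'\le T_0$. Suppose $\overline u\ge0$ satisfies \eqref{eq:mild} on $(0,T')$ with ``$\ge$'' in place of ``$=$'', and $\overline u/H$ is bounded on $(0,t)\times\R^N$ for each $t<T'$. Then $T\ge T'$ and $u\le\overline u$. The solution $u$ is the increasing limit of the Picard iterates starting from $\mu H$. In particular $u_\mu$ is nondecreasing and $T_\mu$ is nonincreasing in $\mu$. (Lemmas 3.1 and 3.2 and their proofs.)
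\end{enumerate}
We also use the following product rule, a consequence of Fubini's theorem and the semigroup law. If $w(t)=S(t)w_0+\int_0^tS(t-s)F(s)\,ds$ and $\lambda(t)$ is Lipschitz, then $\lambda w$ satisfies the same formula with $\lambda(0)w_0$ and $\lambda F+\lambda'w$ in place of $w_0$ and $F$.

Since $\mathcal P_0(t)\ge ct$ and $u\ge\mu H$,
\begin{equation}\label{eq:pos}
u(t,x)\ge c_Rt\qquad\text{for }|x|\le R .
\end{equation}
For $0<2\theta<b<N$, the semigroup law $P_\theta*P_{(N-b)/2}=P_{\theta+(N-b)/2}$ gives
\begin{equation}\label{eq:riesz}
S(\theta)|\cdot|^{-b}=\frac{\mathcal P_0(\theta+\frac{N-b}2)}{\mathcal P_0(\frac{N-b}2)}|x|^{2\theta-b}\le\frac{C|x|^{2\theta-b}}{(b-2\theta)(N-b)} .
\end{equation}

Let $G_\sigma$ be the Gaussian heat kernel. Then $P_t=\Gamma(t)^{-1}\int_0^\infty\sigma^{t-1}G_\sigma\,d\sigma$. Define
\[
K_t=\frac1{\Gamma(t)}\int_0^\infty\sigma^{t-1}e^{-\sigma}G_\sigma\,d\sigma,\qquad
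J_0=\int_0^\infty e^{-\sigma}G_\sigma\frac{d\sigma}\sigma,\qquad
J=\int_0^\infty(1-e^{-\sigma})G_\sigma\frac{d\sigma}\sigma .
\]
The Bessel kernels $K_t$ form a convolution semigroup of probability densities with generator $-\Lambda$, where
\[
\Lambda\phi(x)=\log(I-\Delta)\phi(x)=\int_{\R^N}\bigl(\phi(x)-\phi(x-z)\bigr)J_0(z)\,dz .
\]
The definitions and $\|\nabla G_\sigma\|_{L^1}=C\sigma^{-1/2}$ give
\begin{equation}\label{eq:kernels}
J_0+J=c_N|z|^{-N},\qquad J_0\in L^1(\R^N\setminus B_1),\qquad J\in L^1(B_1),\qquad \nabla J\in L^1(\R^N).
\end{equation}

\begin{lemma}\label{lem:tail}
For $0\le t'<t<T$,
\begin{equation}\label{eq:growth}
u(t)\le\exp\Bigl(\int_{t'}^tg(M(s))\,ds\Bigr)S(t-t')u(t').
\end{equation}
If $T'\le T$ and $T'<T_0$, there is $C=C(T')$ such that
\begin{equation}\label{eq:tail}
\|J*\phi\|\le C(1+A(t))\|\phi\|+C\qquad\text{whenever }0<t<T',\ 0\le\phi\le u(t).
\end{equation}
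\end{lemma}

\begin{proof}
The quantity $y(t)=\|u(t)/S(t-t')u(t')\|$ is locally bounded, since $\mu H\le u\le CH$ locally in time. Restarting \eqref{eq:mild} at $t'$ gives $y(t)\le1+\int_{t'}^tg(M)y\,ds$. Gronwall's lemma yields \eqref{eq:growth}.

Choose $\eps>0$ with $T'+\eps<T_0$. By \eqref{eq:growth}, $S(\eps)u(t)\le\mu e^{A(t)}H(t+\eps)\le Ce^{A(t)}$. For $R\ge1$, splitting the convolution at $|z|=R$ gives
\[
J*\phi\le C(1+\log R)\|\phi\|+CR^{-2\eps}S(\eps)u(t).
\]
Take $R=e^{A(t)/(2\eps)}$.
\end{proof}

\begin{lemma}\label{lem:bessel}
For $0\le t'<t<T$,
\begin{equation}\label{eq:bessel}
u(t)=K_{t-t'}*u(t')+\int_{t'}^tK_{t-s}*\bigl[f(u(s))+J*u(s)\bigr]ds .
\end{equation}
\end{lemma}

\begin{proof}
The kernels $P_t,K_t,J$ are mixtures of Gaussians. Their mixing measures have Laplace transforms $\lambda^{-t}$, $(1+\lambda)^{-t}$ and $\log(1+1/\lambda)$. The identity
\[
\lambda^{-t}=(1+\lambda)^{-t}+\int_0^t(1+\lambda)^{-(t-r)}\log(1+1/\lambda)\,\lambda^{-r}dr
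\]
therefore implies $P_t=K_t+\int_0^tK_{t-r}*J*P_r\,dr$. Insert this in \eqref{eq:mild}, restarted at $t'$, and apply Tonelli's theorem.
\end{proof}

\subsection{H\"older continuity and a closed differential inequality}

Let $\omega_\phi(r)=\sup_{|z|\le r}\|\phi(\cdot+z)-\phi\|$.

\begin{proposition}\label{prop:key}
Let $t_1=\min\{1/4,T/2\}$. On $[t_1,T)$ we have
\begin{equation}\label{eq:holder}
\omega_{u(t)}(r)\le Ce^{\cL(t)}r^{2t_1}\quad(0<r\le1),\qquad \|\Lambda u(t)\|\le C_0M(t)\cL(t).
\end{equation}
The solution is $C^1$ in time on this interval, and
\begin{equation}\label{eq:pointwise}
\partial_tu=f(u)-\Lambda u+J*u .
\end{equation}
The function $M$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:key}
-C_0M\cL\le M'-f(M)\le C_0M\cL+\|J*u\| .
\end{equation}
The same $t_1$ and $C_0$ serve for all amplitudes in $[\mu/2,\mu]$, each on its own interval of existence.
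\end{proposition}

\begin{proof}
\textbf{Step 1. Initial smoothing.}
For $\eps\in(0,1)$ and $a\in[0,1/2]$, put $[\phi]_{a,\eps}=\sup_{r\ge\eps}r^{-a}\omega_\phi(r)$. Let $r\ge\eps$. We always have $\omega_{G_\sigma*\phi}(r)\le r^a[\phi]_{a,\eps}$. If $\sigma\ge r^2$, then also
\[
\omega_{G_\sigma*\phi}(r)\le r\int|\nabla G_\sigma(y)|\,\omega_\phi(|y|)\,dy\le Cr\sigma^{(a-1)/2}[\phi]_{a,\eps}.
\]
Integrate against $\sigma^{\theta-1}d\sigma/\Gamma(\theta)$, splitting at $\sigma=r^2$. This gives
\[
[K_\theta*\phi]_{a+2\theta,\eps}\le C(N)[\phi]_{a,\eps}\qquad\text{if }a+2\theta\le\tfrac12 .
\]
On $(0,t_1]$, the functions $u$, $J*u$ and $\nabla J*u$ are bounded, by \eqref{eq:tail} and \eqref{eq:kernels}. By \eqref{eq:bessel}, the bounded function $y(t)=[u(t)]_{2t,\eps}$ thus satisfies $y(t)\le C+C\int_0^ty\,ds$, with $C$ independent of $\eps$. Apply Gronwall's lemma and let $\eps\downarrow0$. We obtain $\omega_{u(t_1)}(r)\le Cr^{2t_1}$.

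\smallskip\noindent
\textbf{Step 2. Propagation.}
Since $\nabla J\in L^1$, formula \eqref{eq:bessel} gives
\begin{equation}\label{eq:propag}
\omega_{u(t)}(r)\le\omega_{u(t')}(r)+\int_{t'}^t\bigl(f'(M(s))\,\omega_{u(s)}(r)+CrM(s)\bigr)ds .
\end{equation}
Taking $t'=t_1$, we get $\omega_{u(t)}(r)\le Ce^{A(t)}(1+\overline M(t))r^{2t_1}$ for $r\le1$. This is the first bound in \eqref{eq:holder}. No bound on $J*u$ itself is used here, so the estimate holds up to $T$ even when $T=T_0$.

If $\|\phi\|\le b$ and $\omega_\phi(r)\le Xr^{2t_1}$ for $r\le1$, then \eqref{eq:kernels} gives
\begin{equation}\label{eq:loginterp}
\|\Lambda\phi\|\le Cb+C\int_0^1\min\{b,Xr^{2t_1}\}\frac{dr}r\le Cb\Bigl(1+\log_+\frac Xb\Bigr).
\end{equation}
By \eqref{eq:pos}, $M\ge c>0$ on $[t_1,T)$. The second bound in \eqref{eq:holder} follows. The constants depend only on $N,f,t_1$, on bounds for $u$ and $J*u$ on $(0,t_1]$, and on the lower bound for $M$. They are therefore uniform for amplitudes in $[\mu/2,\mu]$.

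\smallskip\noindent
\textbf{Step 3. The equation.}
For bounded H\"older functions $\phi$ we have $K_t*\phi=\phi-\int_0^t\Lambda(K_s*\phi)\,ds$, by mollification. Applying this in \eqref{eq:bessel} and using Fubini's theorem, we find
\[
u(t)=u(t_1)+\int_{t_1}^t\bigl(f(u)+J*u-\Lambda u\bigr)ds .
\]
The integrand is bounded locally in time. It is continuous by \eqref{eq:holder}, the tail estimate in the proof of Lemma~\ref{lem:tail}, and dominated convergence. This proves \eqref{eq:pointwise} and shows that $M$ is locally Lipschitz.

Taking suprema in the integrated equation gives the upper bound in \eqref{eq:key}. For the lower bound, choose $x$ with $u(t,x)\ge M(t)-\delta^2$, integrate \eqref{eq:pointwise} over $(t,t+\delta)$, and use $J*u\ge0$. Then divide by $\delta$ and let $\delta\downarrow0$.
\end{proof}

\section{The Blow-Up Rate and Continuity of the Lifespan}

The first lemma contains the two properties of convex nonlinearities that we need.

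\begin{lemma}\label{lem:convex}
As $s\to\infty$, we have $g(s)\to\infty$ and $\log s+\log f(s)=o(g(s))$. The function $g$ is strictly increasing for large $s$, and
\begin{equation}\label{eq:diverge}
\int^\infty\frac{g'(s)}{f'(s)}\,ds=\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{\log s}{2g(s)}\le\int_{\sqrt s}^s\frac{d\sigma}{\sigma g(\sigma)}\le\Phi(\sqrt s)\to0$. Since $\log f=\log s+\log g$, the first assertions follow.

Next, $sg'=f'-g$ almost everywhere. The right side vanishes at $s$ only if $f$ is linear on $[0,s]$, so it is positive for large $s$. For large $a$ and $s\in[2a,4a]$,
\[
g(s)=\frac1s\int_0^sf'\le\frac asf'(a)+\Bigl(1-\frac as\Bigr)f'(s),
\qquad\text{so}\qquad
1-\frac{g(s)}{f'(s)}\ge\frac14\Bigl(1-\frac{f'(a)}{f'(2a)}\Bigr).
\]
Hence the integral in \eqref{eq:diverge} is at least $c\sum_{j\ge j_0}\bigl(1-f'(2^j)/f'(2^{j+1})\bigr)$. This series diverges, because $\prod_{j\ge j_0}f'(2^j)/f'(2^{j+1})=0$.
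\end{proof}

Set $\Theta=C_0\cL/g(M)\in(0,\infty]$. The lower bound in \eqref{eq:key} reads $M'\ge(1-\Theta)f(M)$ wherever $\Theta$ is finite. The next lemma shows that $\Theta$ must become small, and that it then stays small.

\begin{lemma}\label{lem:trap}
\begin{enumerate}
\item[\textup{(i)}] If $M$ is unbounded, then $\inf_{[t_1,T)}\Theta=0$.
\item[\textup{(ii)}] There is $M_0=M_0(f,C_0)$ with the following property. If $t_*\in[t_1,T)$, $M(t_*)\ge M_0$ and $\Theta(t_*)\le1/8$, then on $[t_*,T)$
\[
M'\ge\tfrac12f(M),\qquad \cL(t)\le\cL(t_*)+3\log f(M(t)).
\]
In particular $T\le t_*+2\Phi(M(t_*))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $g(M)\le C\cL$ on $[t_1,T)$. Since $g$ and $\cL$ are nondecreasing, also $g(\overline M)\le C\cL$. By Lemma~\ref{lem:convex}, the term $\log(1+\overline M)$ can be absorbed on the left. Thus $g(\overline M)\le C_1(1+A)$. It follows that $A\to\infty$ and that, near $T$,
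\[
A'=f'(M)\le f'\bigl(g^{-1}(C_1(1+A))\bigr).
\]
Separating variables and using \eqref{eq:diverge}, we reach the contradiction
\[
T\ge\int^\infty\frac{dA}{f'(g^{-1}(C_1(1+A)))}=\frac1{C_1}\int^\infty\frac{g'(s)}{f'(s)}\,ds=\infty .
\]

(ii) Choose $M_0$ so that $f(s)\ge1+s$ and $3C_0\log f(s)\le g(s)/8$ for $s\ge M_0$. As long as $\Theta\le1/2$ after $t_*$, we have $M'\ge f(M)/2$. Hence
\[
A(t)-A(t_*)\le2\int_{t_*}^t\frac{f'(M)M'}{f(M)}\,ds\le2\log f(M(t)).
\]
Also $\log(1+\overline M(t))\le\log(1+\overline M(t_*))+\log f(M(t))$. This gives the bound for $\cL$, and therefore $\Theta(t)\le1/8+1/8$. By continuity, these bounds persist up to $T$. Integrating $M'\ge f(M)/2$ gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}.}]
If $M$ is bounded, (i) is trivial. Let $M$ be unbounded. Since $\cL\ge1$, the value $M(t)$ is large whenever $\Theta(t)$ is small. By Lemma~\ref{lem:trap}(i), some $t_*$ satisfies the hypotheses of Lemma~\ref{lem:trap}(ii). Thus $M$ increases to $\infty$ near $T$, and $\cL\le C\log f(M)$ there. Lemma~\ref{lem:convex} gives $\Theta\to0$. Integrating $-\frac d{dt}\Phi(M)\ge1-\Theta$ over $(t,T)$ proves (i).

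If $T<T_0$, then $M$ is unbounded by (P1), and \eqref{eq:tail} holds with $T'=T$. Hence $\|J*u\|\le CM\cL$. Now \eqref{eq:pointwise} and \eqref{eq:holder} give \eqref{eq:odelike}, while \eqref{eq:key} gives
\begin{equation}\label{eq:Mode}
M'=f(M)+O\bigl(M\log f(M)\bigr)=(1+o(1))f(M).
\end{equation}
Integration over $(t,T)$ proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:cont}.}]
Fix $\mu>0$ and $t'<T_\mu$, and put $L=f'(1+\overline M(t'))$. Let $\mu'\le\mu$, and let $\eps>0$ be so small that $\eps e^{Lt}H\le1$ on $(0,t')$. By the product rule, $u_{\mu'}+\eps e^{Lt}H$ is a supersolution on $(0,t')$ for the amplitude $\mu'+\eps$. We use (P2) in two ways. With $\mu'=\mu$ it shows that the lifespan is right continuous. With $\mu'=\mu-\eps$ it shows that $u_{\mu'}\to u_\mu$ uniformly on $(0,t')\times\R^N$ as $\mu'\uparrow\mu$.

Left continuity is clear if $T_\mu=T_0$. If $T_\mu<T_0$, take $t_*$ so close to $T_\mu$ that $M(t_*)>M_0$ and $\Theta(t_*)<1/8$. The same inequalities hold for $\mu'<\mu$ close to $\mu$, with the same $C_0$, because $\cL$ is nondecreasing in the amplitude. Lemma~\ref{lem:trap}(ii) gives
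\[
\lim_{\mu'\uparrow\mu}T_{\mu'}\le t_*+2\Phi(M(t_*)).
\]
Let $t_*\uparrow T_\mu$ to obtain left continuity.

Finally, for any $t'<T_0$, the function $\eps e^{f'(1)t}H$ is a supersolution on $(0,t')$ for the amplitude $\eps$, if $\eps$ is small. Hence $T_\mu\to T_0$ as $\mu\downarrow0$. Since $T_\mu\to0$ as $\mu\to\infty$, the remaining assertions follow.
\end{proof}

\section{Threshold Behavior at the Linear Terminal Time}

In the rest of the paper $f(u)=u^p$. Then $\Phi(u)=\beta u^{1-p}$, that is, $u=\kappa\Phi(u)^{-\beta}$. We write $\tau_s=T-s$, $\ell=\log(e+1/\tau)$ and $\ell_s=\log(e+1/\tau_s)$.

We use the following elementary fact. Suppose $w\ge0$ is bounded and locally Lipschitz, and
\begin{equation}\label{eq:scalar}
\tau w'=w^p-\beta w+O(\tau^\eps)\qquad\text{for some }\eps>0 .
\end{equation}
Then either $w\to\kappa$, or $w=O(\tau^{\eps'})$ for some $\eps'>0$. Indeed, in the variable $\log(1/\tau)$ the equation is asymptotically autonomous. Each level other than $0$ and $\kappa$ can eventually be crossed in only one direction. So $w$ converges, the limit is an equilibrium, and the equilibrium $0$ is exponentially stable.

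In this section the hypotheses of Theorem~\ref{thm:terminal} hold, so $T=T_0$ by Corollary~\ref{cor:cont}. Fix $\vartheta\in(2/p,2)$. By \cite[Lemmas 2.5, 4.1 and 5.1]{CCHW},
\begin{equation}\label{eq:Hbounds}
H(t,x)\le C\tau^{-k}(1+|x|)^{-\vartheta\tau}\ \text{ on }(0,T),\qquad \|H(t)\|\ge c\tau^{-k}\ \text{ near }T.
\end{equation}
By Theorem~\ref{thm:rate}(i), $M^{p-1}\le2\beta/\tau$ near $T$. Hence $\cL\le C\ell$, and $u\le C\tau^{-2\beta}H$ by \eqref{eq:growth}.

\begin{lemma}\label{lem:far}
There are $m,c>0$ such that, for small $\delta>0$ and $T-\delta\le t<T$,
\begin{equation}\label{eq:early}
\int_0^{T-\delta}S(t-s)u(s)^p\,ds\le C\delta H(t)+C\delta^{-m}(1+|x|)^{-c\delta}.
\end{equation}
If $\beta>k$, then $\|J*u(t)\|\le C\tau^{-\beta-1+\eps}$ near $T$ for some $\eps>0$.
\end{lemma}

\begin{proof}
For $s\le\delta$ we have $u^p\le CH$, which accounts for the first term in \eqref{eq:early}. Let $\delta\le s\le T-\delta$. Put $c=\min\{1,\vartheta p-2\}$ and $b=2(t-s)+c\delta$. Then $b\le\vartheta p\tau_s$ and $N-b\ge\delta$. By \eqref{eq:Hbounds}, for any unit vector $e$,
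\[
u(s,y)^p\le C\delta^{-p(2\beta+k)}(1+|y|)^{-b}\le C\delta^{-p(2\beta+k)}|y-e|^{-b}.
\]
Choose $e$ with $|x-e|=1+|x|$ and apply \eqref{eq:riesz}. This proves \eqref{eq:early} with $m=p(2\beta+k)+2$.

Now let $\beta>k$. Choose $\eta\in(0,1)$ with $k+2\beta\eta<\beta-\eta$, and put $\delta=\tau^{1-\eta}$. Apply \eqref{eq:growth} with $t'=T-\delta$, followed by \eqref{eq:mild} and \eqref{eq:early}. We get
\[
u(t,x)\le\min\Bigl\{M(t),\ C\tau^{-2\beta\eta}\bigl[\tau^{-k}(1+|x|)^{-\vartheta\tau}+\delta^{-m}(1+|x|)^{-c\delta}\bigr]\Bigr\}.
\]
Both $J$ and this majorant are radially nonincreasing, so their convolution is largest at the origin. For $R\ge1$ it follows that
\[
\|J*u(t)\|\le CM(1+\log R)+C\tau^{-2\beta\eta}\bigl(\tau^{-k-1}+\delta^{-m-1}R^{-c\delta}\bigr).
\]
Choose $R$ with $R^{-c\delta}=\delta^{m+1}$. Then $\log R\le C\ell/\delta$. Since $M\le C\tau^{-\beta}$, the right side is at most $C\tau^{-\beta-1+\eta}\ell$.
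\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:terminal}.}]
The function $(\mu/\mu^*)u_{\mu^*}$ is a supersolution for the amplitude $\mu$. By Theorem~\ref{thm:rate}(i),
\begin{equation}\label{eq:sub}
\limsup_{t\uparrow T}\tau^\beta M(t)\le\kappa\mu/\mu^* .
\end{equation}
Together with $u\ge\mu H$ and \eqref{eq:Hbounds}, this proves (iii).

Let $\beta>k$. By \eqref{eq:key} and Lemma~\ref{lem:far}, the function $w=\tau^\beta M$ satisfies \eqref{eq:scalar}. Hence either $w\to\kappa$ or $\int_0^TM^{p-1}dt<\infty$.

Suppose the integral is finite. If $\lambda(0)>1$ is close to $1$, the solution of $\lambda'=(\lambda^p-\lambda)M^{p-1}$ stays finite on $[0,T]$. Since $\lambda u^p+\lambda'u\ge(\lambda u)^p$, the product rule shows that $\lambda u$ is a supersolution on $(0,T_0)$ for the amplitude $\lambda(0)\mu$. Thus $\mu<\mu^*$. This proves (ii).

If $\mu<\mu^*$, then \eqref{eq:sub} excludes $w\to\kappa$, so the integral is finite. By \eqref{eq:growth}, $u\le CH$ on $(0,T)$. Using \eqref{eq:early}, we find for $t>T-\delta$
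\[
\|u(t)-\mu H(t)\|\le C\Bigl(\delta+\int_{T-\delta}^TM^{p-1}ds\Bigr)\|H(t)\|+C\delta^{-m}.
\]
Multiply by $\tau^k$, let $t\uparrow T$, and then let $\delta\downarrow0$. This proves (i).
\end{proof}

\section{Blow-Up Profiles and Blow-Up Sets}

In this section $T<T_0$, so that $T<N/2$. Put $v=\Phi(u)$. By \eqref{eq:odelike} and \eqref{eq:Mode}, near $T$,
\begin{equation}\label{eq:v}
|\partial_tu-u^p|\le C\tau^{-\beta}\ell,\qquad|\partial_tv+1|\le Cv^{\beta+1}\tau^{-\beta}\ell,\qquad\Phi(M)=\tau+O(\tau^2\ell).
\end{equation}
Also $\frac d{dt}(A-p\log M)=pM^{p-1}(1-M'/M^p)=O(\ell)$ is integrable. Hence
\begin{equation}\label{eq:eA}
e^{A}/M^p\ \text{ has a finite positive limit},\qquad e^{A}\asymp\tau^{-\beta-1}\ \text{ on }(0,T).
\end{equation}

\subsection{Transport by the ODE and global blow-up}

\begin{lemma}\label{lem:transport}
Let $C_1>0$. Suppose that $v(T-\delta^{2/3},x)=\delta^{2/3}+\zeta$ with $|\zeta|\le C_1\delta$. Then, as $\delta\downarrow0$,
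\[
v(t,x)=\tau+\zeta+o(\delta)\qquad\text{for }\delta^{(p+1)/2}\le\tau\le\delta^{2/3},
\]
uniformly in $t$, $x$ and $\zeta$.
\end{lemma}

\begin{proof}
As long as $v\le\tau+(C_1+1)\delta$, we have $|\partial_tv+1|\le C(\tau+\delta)^{\beta+1}\tau^{-\beta}\ell$. The integral of this bound over $\delta\le\tau\le\delta^{2/3}$ is $O(\delta^{4/3}\log\frac1\delta)$. Its integral over $\delta^{(p+1)/2}\le\tau\le\delta$ is $O(\delta^{3/2}\log\frac1\delta)$. Both are $o(\delta)$, and a continuity argument concludes the proof.
\end{proof}

\begin{lemma}\label{lem:global}
Let $h(r)$ be $r^\gamma$ with $\gamma>0$, or $r^2\log(1/r)$, and suppose that $\int_{B_{1/2}}h(|y|)^{1-\beta}dy=\infty$. Suppose also that, for $s$ near $T$, we have $u(s,a+y)\ge c\tau_s^{-\beta}$ whenever $|y|<1/2$ and $h(|y|)\le\tau_s$. Then $u(t,x)\to\infty$ for every $x$.
\end{lemma}

\begin{proof}
Necessarily $\beta>1$. On bounded sets, $P_{t-s}\ge c(t-s)$. By \eqref{eq:mild} and monotone convergence, for some $\tau_0>0$,
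\[
\liminf_{t\uparrow T}u(t,x)\ge c\int_0^{\tau_0}\tau\cdot\tau^{-\beta-1}\bigl|\{y\in B_{1/2}:h(|y|)\le\tau\}\bigr|\,d\tau .
\]
The right side is infinite by Fubini's theorem.
\end{proof}

\subsection{Data without symmetry}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}.}]
\textbf{Step 1. The set $\Sigma$.}
By \eqref{eq:v}, the function $w=\tau^\beta u(\cdot,x)$ satisfies $\tau w'=w^p-\beta w+O(\tau\ell)$, uniformly in $x$. So $w$ tends to $0$ or to $\kappa$. If $C_2$ is large and $t$ is near $T$, then $w'<0$ whenever $\kappa/2\le w\le\kappa-C_2\tau\ell$. Since $\kappa-C_2\tau\ell$ increases with $t$, the closed sets
\[
\Sigma_t=\{x:\tau^\beta u(t,x)\ge\kappa-C_2\tau\ell\}
\]
decrease as $t\uparrow T$, and $w\to0$ for every $x$ that leaves them.

These sets are nonempty for large $C_2$, by \eqref{eq:v}. They are bounded, because $u(t)\le C_tH(t)$ and $H(t,x)\to0$ as $|x|\to\infty$. The last fact follows from the decay of $u_0$ and the bound $\int_{|z|>R}P_t(z)u_0(x-z)\,dz\le CR^{-2\eps}H(t+\eps,x)$. Thus $\Sigma=\bigcap_t\Sigma_t$ has the stated properties.

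From now on let $u_0\in W^{2,\infty}$, and translate so that $a=0\in\Sigma$. Put
\[
m(t)=u(t,0),\qquad A_0(t)=\int_0^tpm^{p-1}ds,\qquad \tilde u=e^{-A_0}u,\qquad\tilde m=e^{-A_0}m .
\]
As in \eqref{eq:v} and \eqref{eq:eA}, we have $\Phi(m)=\tau+O(\tau^2\ell)$, the quotient $e^{A_0}/m^p$ has a finite positive limit, and $e^{A_0}\asymp\tau^{-\beta-1}$. Hence on $(0,T)$
\begin{equation}\label{eq:almostmax}
0\le\tilde u\le C\tau,\qquad\tilde u\le\tilde m+C\tau^2\ell .
\end{equation}

\smallskip\noindent
\textbf{Step 2. Semiconvexity.}
By \eqref{eq:propag} with $t'=0$, the Lipschitz constant of $u(t)$ is at most $C\tau^{-2\beta-1}$. Differentiating the Gaussian representation of $J*u$, we find that $J*u(t)\in C^2$ and
\begin{equation}\label{eq:D2J}
\|D^2(J*u)\|\le C\int_0^\infty\frac{1-e^{-\sigma}}{\sigma^2}\min\{\tau^{-\beta},\tau^{-2\beta-1}\sqrt\sigma\}\,d\sigma\le C\tau^{-\beta}\ell .
\end{equation}
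Let $\delta_z^2\phi=\phi(\cdot+z)+\phi(\cdot-z)-2\phi$. By convexity, $\delta_z^2f(u)\ge f'(u)\delta_z^2u$. Therefore \eqref{eq:bessel} shows that $\psi(t)=\|(\delta_z^2u(t))_-\|$ satisfies
\[
\psi(t)\le C|z|^2+\int_0^t\bigl(f'(M)\psi+C|z|^2\tau_s^{-\beta}\ell_s\bigr)ds .
\]
By Gronwall's lemma and \eqref{eq:eA}, $\psi\le Ce^A|z|^2$. Thus $\tilde u(t,y)-\tilde m(t)+C|y|^2$ is convex in $y$, with $C$ independent of $t$.

This convex function vanishes at $0$ and is at most $C(\tau^2\ell+|y|^2)$, by \eqref{eq:almostmax}. Convexity on the ball of radius $\tau\sqrt\ell$ improves the upper bound to $C(\tau\sqrt\ell\,|y|+|y|^2)$. Comparing $y$ and $-y$ gives the matching lower bound. Hence
\begin{equation}\label{eq:quadbound}
|\tilde u(t,y)-\tilde m(t)|\le C\bigl(\tau\sqrt\ell\,|y|+|y|^2\bigr).
\end{equation}

\smallskip\noindent
\textbf{Step 3. A second-order expansion.}
Set $\rho=e^{-A_0}\bigl(u^p-m^p-pm^{p-1}(u-m)\bigr)\ge0$. The expression in parentheses is at most $Cm^{p-2}(u-m)^2$ if $p\le2$, and at most $CM^{p-2}(u-m)^2$ if $p>2$. By \eqref{eq:pos}, $m(s)\ge cs\tau_s^{-\beta}$. So $\rho\le Cb(s)\tau_s^{-2}(\tilde u-\tilde m)^2$, where $b(s)=s^{\min\{p-2,0\}}$ is integrable. By \eqref{eq:almostmax} and \eqref{eq:quadbound},
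\begin{equation}\label{eq:rho}
\rho(s,y)\le Cb(s)\min\bigl\{1,\ \ell_s|y|^2+\tau_s^{-2}|y|^4\bigr\}.
\end{equation}
Apply the product rule to \eqref{eq:bessel}. Since each $K_\theta$ has mass one, there is a function $c(t)$ such that
\[
\tilde u(t)=c(t)+\mu K_t*u_0+\int_0^tK_{t-s}*J*\tilde u(s)\,ds+\int_0^tK_{t-s}*\rho(s)\,ds .
\]
The second and third terms on the right are $C^2$ in $x$. Their Hessians extend continuously to $(T,0)$, by \eqref{eq:D2J} and the continuity of $\theta\mapsto K_\theta\in L^1$ for $\theta>0$.

For the last term, the Gaussian representation gives
\[
|D^jK_\theta(y)|\le C\theta|y|^{2\theta-N-j}e^{-|y|/2}\qquad(0<\theta\le T,\ j=0,1,2).
\]
Put $\theta=t-s\le\tau_s$. After subtracting its value at $0$ and a linear function of $x$, the last term becomes
\[
\int_0^t\!\!\int_{\R^N}\bigl[K_\theta(x-y)-K_\theta(y)+x\cdot\nabla K_\theta(y)\bigr]\rho(s,y)\,dy\,ds .
\]
We let $(t,x)\to(T,0)$ with $|x|^2=o(\tau)$. By \eqref{eq:rho}, the region $|y|\le2|x|$ contributes at most
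\[
C|x|^2\int_0^tb(s)|x|^{2\theta}\bigl(\ell_s+\tau_s^{-2}|x|^2\bigr)ds=o(|x|^2).
\]
Here we use dominated convergence for the first term and $|x|^2/\tau\to0$ for the second.

On $|y|>2|x|$, the bracket is at most $C|x|^2\theta|y|^{2\theta-N-2}e^{-|y|/4}$ in absolute value. Moreover,
\[
\theta\int_{\R^N}|y|^{2\theta-N-2}e^{-|y|/4}\rho(s,y)\,dy\le Cb(s)\bigl(\ell_s+\theta/\tau_s\bigr)\le Cb(s)\ell_s .
\]
By dominated convergence, first in $y$ for fixed $s<T$ and then in $s$, this region contributes
\[
\frac12\int_0^T\!\!\int_{\R^N}D^2K_{T-s}(y)[x,x]\,\rho(s,y)\,dy\,ds+o(|x|^2).
\]
Altogether there are vectors $\xi(t)$ and a quadratic form $\widetilde Q$ such that
\[
\tilde u(t,x)-\tilde m(t)=\xi(t)\cdot x-\widetilde Q(x)+o(|x|^2).
\]
For fixed $t$, the same estimates give a remainder $O(|x|^2)$. So $\xi(t)=\nabla\tilde u(t,0)$, and $|\xi(t)|\le C\tau\sqrt\ell$ by \eqref{eq:quadbound}.

\smallskip\noindent
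\textbf{Step 4. Conclusion.}
Take $\tau=|x|^{4/3}$. Then $\xi(t)\cdot x$ and $\tau^2\ell$ are $o(|x|^2)$. In particular $\widetilde Q\ge0$, by \eqref{eq:almostmax}. Since $u/m\to1$,
\[
v(t,x)=\Phi(m)+(1+o(1))\frac{m-u}{m^p}=\tau+Q_a(x)+o(|x|^2),\qquad Q_a=\widetilde Q\,\lim_{t\uparrow T}\frac{e^{A_0}}{m^p}.
\]
Lemma~\ref{lem:transport}, with $\delta=|x|^2$, extends this expansion to $|x|^{p+1}\le\tau\le|x|^{4/3}$. For $\tau\ge|x|^{4/3}$, estimate \eqref{eq:quadbound} gives $u/m\to1$ directly. Taking $x=\sqrt\tau\,y$ proves (i). Assertion (ii) follows from (i) and Lemma~\ref{lem:global} with $h(r)=r^2$.
\end{proof}

\subsection{Radially nonincreasing data}

Assume $(\mathcal R_\nu)$. Let $n=N+2$, and let $S_n$ be the logarithmic heat flow in $\R^n$. For a radial function $q\ge0$ on $\R^n$, define
\[
\mathcal Mq(x)=\int_{|x|}^\infty rq(r)\,dr=\frac1{2\pi}\int_{\R^2}q(x,x')\,dx',\qquad x\in\R^N .
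\]
Taking marginals commutes with Gaussian convolution, so $S(t)\mathcal M=\mathcal MS_n(t)$. Put
\[
q_0=-\mu u_0'(r)/r,\qquad Z(t)=S_n(t)q_0,\qquad D(t,r)=\int_0^r\varrho Z(t,\varrho)\,d\varrho,
\]
and
\[
\gamma(t)=\min\{2,\nu+2t\},\qquad\gamma=\gamma(T),\qquad\eps=\nu/20 .
\]
Then $\mu H=\mathcal MZ$. In the next two lemmas, $x$ and $y$ lie in $\R^n$.

\begin{lemma}\label{lem:linear}
For $0<s\le T$ and $0<|y|\le1$,
\begin{equation}\label{eq:Z}
Z(s,y)\le C|y|^{\gamma(s)-2-\eps},\qquad D(s,|y|)\le C|y|^{\gamma(s)-\eps}.
\end{equation}
For $0\le s<T$,
\begin{equation}\label{eq:Ztail}
\int_{|y|>1}|y|^{2\tau_s-n}Z(s,y)\,dy\le C .
\end{equation}
Let $t_r=T-h(r)^{2/3}$. Then $D(t_r,r)/h(r)$ has a finite positive limit as $r\downarrow0$. If $\nu+2T>2$, then $Z$ is continuous and positive at $(T,0)$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\mu H(T,0)=S(\tau_s)\mathcal MZ(s)(0)=\frac{|\mathbb S^{N-1}|\,\mathcal P_0(\tau_s)}{2\tau_s}\int_0^\infty r^{2\tau_s+1}Z(s,r)\,dr .
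\]
This proves \eqref{eq:Ztail}. Taking $s=0$, we see that the part of $q_0$ outside $B_2$ contributes $O(1)$ to $Z$ on $(0,T]\times B_1$. On $B_2$ we have $q_0\le C|y|^{-b}$ with $b=2s+2-\gamma(s)+\eps$. Since $b-2s\ge\eps$ and $n-b\ge1/2$, formula \eqref{eq:riesz} in dimension $n$ gives \eqref{eq:Z}.

Now let $(t,x)\to(T,0)$. The region $|y|>\delta$ contributes $O_\delta(1)$ to $Z(t,x)$. The region $|y|\le R|x|$ contributes $O_R(|x|^{\nu+2t-2})$. If $\nu+2T>2$, dominated convergence on $|y|>2|x|$ gives $Z(t,x)\to Z(T,0)\in(0,\infty)$. In the other cases $q_0\sim\mu b_0|y|^{\nu-2}$ at $0$, and for some $c>0$
\[
Z(t,x)=(c+o(1))\begin{cases}|x|^{\nu+2t-2}&\text{if }\nu+2T<2,\\[1mm] \int_{|x|}^1\varrho^{-2\tau-1}d\varrho&\text{if }\nu+2T=2.\end{cases}
\]
The first line follows from the identity in \eqref{eq:riesz}. In the second, the main term comes from $R|x|<|y|<\delta$, with $R$ large and $\delta$ small, since $|x|^{-2\tau}=o\bigl(\int_{|x|}^1\varrho^{-2\tau-1}d\varrho\bigr)$. Integrating in $|x|$ and using $r^{2(T-t_r)}\to1$, we obtain the assertion on $D$.
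\end{proof}

The next lemma transfers this expansion to the nonlinear solution.

\begin{lemma}\label{lem:inner}
The function $u(t)$ is radially nonincreasing, and $M(t)-u(t,r)\le e^{A(t)}D(t,r)$. Moreover,
\[
e^{-A(t_r)}\,\frac{M(t_r)-u(t_r,r)}{h(r)}
\]
has a finite positive limit as $r\downarrow0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The equation for the radial derivative.}
By induction and the chain rule, the Picard iterates have the form $u^{(j)}=\mathcal Mq^{(j)}$, where
\[
q^{(0)}=Z,\qquad q^{(j+1)}(t)=Z(t)+\int_0^tS_n(t-s)\bigl[f'(u^{(j)})q^{(j)}\bigr]ds .
\]
The $q^{(j)}$ increase and are bounded by $e^AZ$. Their limit $q$ satisfies $u=\mathcal Mq$ and the corresponding integral equation. This proves the first two assertions.

Put $\tilde q=e^{-A}q$ and $W=f'(M)-f'(u)\ge0$. By the product rule,
\begin{equation}\label{eq:qtilde}
\tilde q(t)=Z(t)-\int_0^tS_n(t-s)[W\tilde q]\,ds,\qquad0\le\tilde q\le Z .
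\end{equation}
Set $E(t)=\int_0^tS_n(t-s)[WZ]\,ds$. We claim that, for $x\ne0$,
\begin{equation}\label{eq:jensen}
Z\exp(-E/Z)\le\tilde q\le Z .
\end{equation}

To see this, fix $t<T$, so that $0\le W\le\overline W$ on $(0,t)$ for a constant $\overline W$. For $\lambda\ge0$, let $\tilde q_\lambda$ solve the equation in \eqref{eq:qtilde} with $\lambda W$ in place of $W$. In the class of functions bounded by a multiple of $Z$, it is unique and is given by a Neumann series that is entire in $\lambda$. Let $\mathcal G_\lambda F$ be the solution of $\phi(t)=\int_0^tS_n(t-s)[F-\lambda W\phi]\,ds$. Multiplication by $e^{\lambda\overline Wt}$ turns the potential $-\lambda W$ into $\lambda(\overline W-W)\ge0$. Hence $\tilde q_\lambda\ge0$, and $\mathcal G_\lambda$ preserves positivity. Differentiation gives, inductively,
\[
(-\partial_\lambda)^j\tilde q_\lambda=j\,\mathcal G_\lambda\bigl[W(-\partial_\lambda)^{j-1}\tilde q_\lambda\bigr]\ge0 .
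\]
So $\lambda\mapsto\tilde q_\lambda(t,x)$ is completely monotone, and hence log-convex by Bernstein's theorem. Its value and derivative at $\lambda=0$ are $Z$ and $-E$. This proves \eqref{eq:jensen}.

\smallskip\noindent
\textbf{Step 2. Estimate of $E$.}
We have $W\le CM^{p-2}(M-u)$. Also $M\asymp\tau^{-\beta}$ on $(0,T)$, because $u_0\ge c>0$ near the origin. By \eqref{eq:eA} and \eqref{eq:Z},
\[
W(s,y)\le C\tau_s^{-1}\ \text{ for all }y,\qquad W(s,y)\le C\tau_s^{-2}|y|^{\gamma(s)-\eps}\ \text{ for }|y|\le1 .
\]
Let $|x|\le1/2$ and $\tau\ge|x|^{2\gamma/3}$. Write $E=E_1+E_2$, according to whether the integration variable satisfies $|y|\le2|x|$ or $|y|>2|x|$.

We have $S_n(t-s)Z(s)=Z(t)$ and $\gamma(s)\ge\max\{\nu,\gamma-2\tau_s\}$. Splitting the time integral at $\tau_s=\eps$, we get
\begin{equation}\label{eq:E1}
\frac{E_1}{Z(t,x)}\le C\int_0^t\frac{|x|^{\gamma(s)-\eps}}{\tau_s^2}\,ds\le C\Bigl(\frac{|x|^{\gamma-3\eps}}\tau+|x|^{\nu-\eps}\Bigr)\le C|x|^{\nu/10}.
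\end{equation}

In $E_2$, the kernel is at most $C\theta|y|^{2\theta-n}$, where $\theta=t-s\le\tau_s$. The two bounds on $W$ give $\theta W\le C\tau_s^{-1/2}\min\{1,|y|^{\nu/4}\}$. Since $2\theta+\gamma(s)\ge\gamma(t)$, the integrand of $E_2$ is at most
\begin{equation}\label{eq:major}
C\tau_s^{-1/2}\Bigl(|y|^{\gamma(t)-2+\nu/5-n}\mathbf 1_{\{|y|\le1\}}+|y|^{2\tau_s-n}Z(s,y)\mathbf 1_{\{|y|>1\}}\Bigr).
\end{equation}
By \eqref{eq:Ztail},
\begin{equation}\label{eq:E2}
E_2\le C\bigl(1+|x|^{\gamma(t)-2+\nu/10}\bigr).
\end{equation}

\smallskip\noindent
\textbf{Step 3. The limit.}
We have $e^{-A}(M-u)(t,r)=\int_0^r\varrho\tilde q(t,\varrho)\,d\varrho$. For small $r$, the estimates of Step~2 apply at $t=t_r$ for all $|x|\le r$.

If $\nu+2T\le2$, then \eqref{eq:qtilde}, \eqref{eq:E1} and \eqref{eq:E2} show that this integral differs from $D(t_r,r)$ by at most
\[
C\bigl(r^{\nu/10}D(t_r,r)+r^2+r^{\gamma(t_r)+\nu/10}\bigr)=o(h(r)).
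\]
Lemma~\ref{lem:linear} concludes this case.

If $\nu+2T>2$, then $\gamma(t)=2$ near $T$, and \eqref{eq:major} is an integrable majorant independent of $(t,x)$. By \eqref{eq:qtilde}, \eqref{eq:E1} and dominated convergence, $\tilde q(t,x)$ has a finite limit as $(t,x)\to(T,0)$ with $\tau\ge|x|^{4/3}$. In this region $E$ is bounded and $Z\to Z(T,0)>0$. So the limit is positive by \eqref{eq:jensen}. Integration in $\varrho$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:radial}.}]
\textbf{Step 1. The inner region.}
Let $(t,r)\to(T,0)$. If $\tau\ge h(r)^{2/3}$, then Lemma~\ref{lem:inner} and \eqref{eq:Z} give
\[
\frac{M-u}M\le\frac{CD(t,r)}\tau\le Cr^{\gamma/3-2\tau-\eps}\longrightarrow0 .
\]
So \eqref{eq:profile} holds in this region, for any value of $c_*$. At $t=t_r$, Lemma~\ref{lem:inner}, \eqref{eq:v} and \eqref{eq:eA} give, for some $c_*>0$,
\[
v(t_r,r)=\Phi(M)+(1+o(1))\frac{M-u}{M^p}=h(r)^{2/3}+(c_*+o(1))h(r).
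\]
Lemma~\ref{lem:transport}, with $\delta=h(r)$, now proves \eqref{eq:profile} for $t\le t_r':=T-h(r)^{(p+1)/2}$. Assertion (ii) follows from Lemma~\ref{lem:global}.

\smallskip\noindent
\textbf{Step 2. A local bound for the diffusion.}
For $|x|=r\le1/2$ and $t$ near $T$, we claim that
\begin{equation}\label{eq:local}
|\partial_tu(t,x)-u(t,x)^p|\le C\ell\,u(t,r/2)+Cr^{-N}\int_{B_r}u(t,y)\,dy .
\end{equation}
Let $\phi=\min\{u(t),u(t,r/2)\}$. It has the H\"older bound in \eqref{eq:holder}, and $\|\phi\|=u(t,r/2)\ge c$. By \eqref{eq:loginterp} and \eqref{eq:tail}, $\|\Lambda\phi\|+\|J*\phi\|\le C\ell\|\phi\|$. The function $u(t)-\phi\ge0$ is supported in $\overline B_{r/2}$. Its contribution to $J*u-\Lambda u$ at $x$ is therefore $c_N\int(u-\phi)(y)|x-y|^{-N}dy$. This proves \eqref{eq:local}.

\smallskip\noindent
\textbf{Step 3. The outer region.}
Assume the condition in (i). It implies $\int_0^1\int_{B_{1/2}}(\tau+h(|y|))^{-\beta}dy\,d\tau<\infty$. Put
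\[
I(r)=r^{-N}\int_0^{h(r)}\!\!\int_{B_r}\bigl(\tau+h(|y|)\bigr)^{-\beta}dy\,d\tau .
\]
We claim that $I(r)=o(h(r)^{-\beta})$. If $\gamma\beta>N$, this follows from $I(r)\le Cr^{-N}$. If $\gamma\beta\le N$, fix $0<\eta<\min\{1,\beta\}$ and use $(\tau+h)^{-\beta}\le\tau^{-\eta}h^{\eta-\beta}$. This gives $I(r)\le Ch(r)^{1-\beta}$.

Let $U(t,r)=\kappa(\tau+c_*h(r))^{-\beta}$. By Step~1, for small $r_0$ we have $u\le\frac32U$ whenever $r\le r_0$ and $t'_{r_0}\le t\le t_r'$, $t<T$. Suppose that $u\le2U$ on $[t'_{r_0},t^*]\times\overline B_{r_0}$ for some $t^*<T$. For $0<r\le r_0$ and $t_r'\le t\le t^*$, integration of \eqref{eq:local} yields, with $h=h(r)$,
\begin{equation}\label{eq:frozen}
|u(t,r)-u(t_r',r)|\le Ch^{-\beta}\Bigl(h^{(p-1)/2}+h^{(p+1)/2}\log\frac1h\Bigr)+CI(r)=o(h^{-\beta}).
\end{equation}
The constant $C$ does not depend on $r_0$ or $t^*$. In this range $U(t,r)\ge U(t_r',r)\ge ch^{-\beta}$. So if $r_0$ is small enough, \eqref{eq:frozen} improves the assumed bound to $u\le\frac74U$.

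By continuity, $u\le2U$ on $[t'_{r_0},T)\times\overline B_{r_0}$, and \eqref{eq:frozen} holds for all $t\in[t_r',T)$. For these times $U(t,r)/U(t_r',r)\to1$ uniformly as $r\downarrow0$. Thus \eqref{eq:profile} holds without restriction. Radial monotonicity then shows that $u$ is bounded outside every neighborhood of the origin.

Finally, if $h(r)=r^\gamma$, the integral in (i) converges exactly when $\gamma(\beta-1)<N$, that is, when $p>1+\gamma/(N+\gamma)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BHJ} K. Bogdan, W. Hansen, T. Jakubowski, Time-dependent Schr\"odinger perturbations of transition densities, \emph{Studia Math.} 189 (2008), 235--254.

\bibitem{BG} H. Brezis, T. Gallouet, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{CCHW} H. Chen, R. Chen, D. Hauer, J. Wang, Sharp lifespan dichotomies and threshold phenomena for semilinear heat equations driven by the logarithmic Laplacian, arXiv:2607.29318 (2026).

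\bibitem{CV} H. Chen, L. V\'eron, The Cauchy problem associated to the logarithmic Laplacian with an application to the fundamental solution, \emph{J. Funct. Anal.} 287 (2024), 110470.

\bibitem{CW} H. Chen, T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} 44 (2019), 1100--1139.

\bibitem{FdP} R. Ferreira, A. de Pablo, Blow-up rates for a fractional heat equation, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2011--2018.

\bibitem{F} P. A. Feulefack, The logarithmic Schr\"odinger operator and associated Dirichlet problems, \emph{J. Math. Anal. Appl.} 517 (2023), 126656.

\bibitem{FII} Y. Fujishima, R. Ichiya, N. Ioku, Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities, arXiv:2610.19332 (2026).

\bibitem{GK} Y. Giga, R. V. Kohn, Characterizing blowup using similarity variables, \emph{Indiana Univ. Math. J.} 36 (1987), 1--40.

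\bibitem{HV1} M. A. Herrero, J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 131--189.

\bibitem{HV2} M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 319 (1994), 141--145.

\bibitem{MZ} F. Merle, H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} 51 (1998), 139--196.

\bibitem{PR} M. P\'erez-Llanos, J. D. Rossi, Blow-up for a non-local diffusion problem with Neumann boundary conditions and a reaction term, \emph{Nonlinear Anal.} 70 (2009), 1629--1640.

\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{QS} P. Quittner, Ph. Souplet, Oscillatory blow-up and gradient estimates for semilinear heat equations, arXiv:2608.14257 (2026).

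\bibitem{V} J. J. L. Vel\'azquez, Classification of singularities for blowing up solutions in higher dimensions, \emph{Trans. Amer. Math. Soc.} 338 (1993), 441--464.
\end{thebibliography}

\end{document}
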